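# A Single Detuning Law for Field-Linked Resonances in Dipolar Fermi Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Field-linked resonances make the $s$-wave interaction of microwave-shielded Fermi mixtures tunable. Their dependence on the detuning has been described by fitting four coefficients to each resonance. Here, we solve the seven-channel shielding surface in closed form and show that, near threshold, the Rabi frequency and detuning merge into one coupling constant. This gives a detuning law without adjustable parameters for the positions and widths of all resonances, which reproduces all eight published fit coefficients from zero-detuning data. For circular polarization, we prove bounds on this law on the adiabatic surface, for every resonance order and blue detuning. The bounds exclude the scaling previously proposed for higher resonances. We also prove that no $p$-wave state binds below 1.5 times the Rabi frequency of the first $s$-wave resonance.

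## Introduction

Microwave shielding protects polar molecules from short-range loss [1,2] and has produced degenerate dipolar Fermi gases [3]. Outside its repulsive core, the shielding potential has a shallow well. A field-linked resonance (FLR) occurs whenever a tetratomic level of this well reaches threshold [2,4].

Li *et al.* [5] found that a fermionic spin mixture has an accessible $s$-wave FLR at circular polarization. They fitted the coupled-channel positions and effective widths of the first two FLRs to

$$\Omega_n=c_\Omega(1+\lambda_\Omega x^2)^2,\qquad \bar\Delta_n=c_\Delta(1+\lambda_\Delta x^2),\tag{1}$$

where $x=|\delta|/\Omega$ is the ratio of the blue detuning to the Rabi frequency. The second FLR gave $\lambda\simeq1$. This was interpreted as a universality of the higher resonances, governed by a $-C_4/r^4$ tail.

Dutta *et al.* [6] showed that different species behave alike in dipolar units, which leaves two independent field parameters. Analytic work has relied on the second-order potential of Deng *et al.* [7,8], whose repulsive coefficient is refitted when accuracy is needed [9]. With its analytic coefficient, that potential has a one-parameter scaling, $\Omega_n\propto(1+x^2)^{5/2}$, used in the supplement of Ref. [5]. Complete second-order expressions are also available [10]. However, the low-lying levels probe the edge of the core, where higher orders contribute.

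Here, we treat the dipole–dipole interaction to all orders and replace Eq. (1) by

$$\frac{\Omega_n(x)}{\Omega_n(0)}\simeq L(x)\equiv\frac{3(1+x^2)^3}{3\sqrt{1+x^2}+x},\qquad \frac{\bar\Delta_n(x)}{\bar\Delta_n(0)}\simeq\frac{L(x)}{1+x^2}.\tag{2}$$

We derive this law from the coupled-channel equations, bound its error for the positions on the adiabatic surface, and compare it with the published numerical results.

## Results

We use the rotating-wave model of Ref. [5], with rotational levels $J=0,1$ and spectator nuclear spins. We omit the van der Waals term, which was found there to be negligible. For mass $m$ and dipole moment $d$, the dipolar scales are $R_3=md^2/4\pi\epsilon_0\hbar^2$ and $E_3=\hbar^2/mR_3^2$. We define a dipolar length $D$, a core length $r_s$ and their ratio $g$:

$$D=\frac{R_3}{12(1+x^2)},\quad r_s^3=\frac{d^2}{3\pi\epsilon_0\hbar\Omega\,(3\sqrt{1+x^2}+x)},\quad g=\frac{D}{r_s}=\left[\frac{\hbar\Omega}{768E_3L(x)}\right]^{1/3}.\tag{3}$$

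Lengths are measured in $r_s$ and energies in $\hbar^2/mr_s^2$. We write $u=r^{-3}$, $c=x/\sqrt{1+x^2}$ and $t=1-3|\hat{\mathbf r}\cdot\boldsymbol\epsilon|^2$, where $\boldsymbol\epsilon$ is the polarization vector. Circular polarization gives $t=P_2(\cos\theta)\in[-\tfrac12,1]$.

### Closed-form surface and one-parameter scaling

The dipole–dipole interaction acts only on the three pair states with one rotational excitation. The other four channels can be eliminated exactly (see Methods). At collision energy $K^2$, the remaining vector amplitude obeys

$$\big[a_c(\hat v)P_\parallel+b_c(\hat v)P_\perp\big]\boldsymbol\Psi=u\,(1-3\hat{\mathbf r}\hat{\mathbf r}^{T})\boldsymbol\Psi,\qquad \hat v=\frac{\nabla^2+K^2}{2g}.\tag{4}$$

Here $P_\parallel$ projects on $\boldsymbol\epsilon$, $P_\perp=1-P_\parallel$, and $a_c(v)=vf_c(v)$, with

$$f_c=1-\sum_\pm\frac{\omega_\pm\beta_\pm v}{1+\beta_\pm v},\qquad b_c=1+v\left[\frac{1-c^2}{2}+\frac{(1-c)^2}{8(1+\beta_-v)}\right],\tag{5}$$

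where $\omega_\pm=(1\pm c)^2/4$ and $\beta_\pm=(1\pm c)(3+c)/8$.

Replacing $\hat v$ by a number $v$ gives the adiabatic $|{++}\rangle$ surface $2g\,v_c(u,t)$. Its secular equation is only quadratic in $u$:

$$2u^2+\big[t\,b_c(v)-(1+t)\,a_c(v)\big]u-a_c(v)\,b_c(v)=0.\tag{6}$$

Every equipotential is therefore known in closed form. In particular, the well is exactly the region $u<-t/2$ at every detuning. For circular polarization, its depth satisfies $|v_c|\le1/32$.

At fixed $g$, the detuning enters Eq. (4) only through

$$f_c=1-\kappa_av+\dots,\quad b_c=1+\kappa_bv+\dots,\qquad \kappa_a=\tfrac{(3+c)(1+3c^2)}{16},\quad\kappa_b=\tfrac{(1-c)(5+3c)}{8}.$$

Both coefficients lie in $[0,1]$. For threshold collisions, $|\hat v|$ is the scaled kinetic energy, whose typical value is set by the small well depth. To leading order we may thus set $f_c=b_c=1$. Eliminating $P_\perp\boldsymbol\Psi$ leaves

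$$(-\nabla^2+2g\,w)\psi=K^2\psi,\qquad w=\frac{u(2u+t)}{1+(1+t)u}.\tag{7}$$

The potential $w$ contains all orders of the dipole–dipole interaction and is independent of the detuning. The reduction also applies to elliptical polarization, although the well is then deeper.

Within Eq. (7), the scattering length is $\alpha_s=D\,\mathcal F(g)$ and the binding energies are $\hbar^2\mathcal E_n(g)/mD^2$, with universal functions $\mathcal F$ and $\mathcal E_n$. Each FLR lies at a fixed $g_n$, which gives the first law in Eq. (2). A pole $\mathcal F\simeq\rho_n/(g-g_n)$ has the effective width $\bar\Delta_n=3\rho_nD\,\Omega_n/g_n$, which gives the second.

The relation between the binding energy and $\alpha_s$ is likewise independent of the detuning in units of $D$. The $C_4$ length is $R_4=\sqrt{2/15}\,D$, so this explains the constant ratio $\gamma_{\rm sr}/R_4^2$ observed in Ref. [5].

### Bounds for all resonances and detunings

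Equation (7) is a leading-order approximation. To control the error, we consider circular polarization and the full adiabatic Hamiltonian

$$H_c(g)=-\nabla^2+2g\,v_c .$$

Fix a symmetry sector, meaning an angular momentum projection $M$ and a parity under $z\to-z$. Let $g_n(c)$ be the coupling above which this sector has at least $n$ bound states, and let $\Omega_n(x)$ be the corresponding Rabi frequency.

Setting $c=1$ in Eq. (6) gives the explicit potential

$$v_1=\frac{u(2u+t)}{(1-u)(1+2u)}\quad(u<1),\qquad v_1=+\infty\quad(u\ge1).\tag{8}$$

It defines detuning-independent frequencies $\Omega_n^*=768\,g_n(1)^3E_3/\hbar$.

**Theorem 1.** *In every symmetry sector, for every $n\ge1$ and $x\ge0$,*

$$\frac{\Omega_n(0)}{1.03}\le\frac{\Omega_n(x)}{L(x)}\le1.03\,\Omega_n^*.\tag{9}$$

*As $n\to\infty$, $\Omega_n(x)$ grows as $n^3$, and*

$$0.97\le\lim_{n\to\infty}\frac{\Omega_n(x)}{\Omega_n(0)L(x)}\le1.05,\qquad \lim_{n\to\infty}\frac{\Omega_n^*}{\Omega_n(0)}\le1.05.\tag{10}$$

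Within each sector, the ratio $\Omega_n(x)/[\Omega_n(0)L(x)]$ therefore lies between two positive constants, uniformly in $n$ and $x$. The count $n$ includes narrow resonances from angularly excited levels.

Theorem 1 rules out the proposed limit $(1+x^2)^2$ on the adiabatic surface. For every $n$, the ratio $\Omega_n(x)/\Omega_n(0)$ exceeds $4.44$ at $x=1$ and $41$ at $x=2$, where that limit gives $4$ and $25$. No other $\lambda_\Omega$ repairs Eq. (1) at large detuning, because the growth is $x^5$ rather than $x^4$.

The next result concerns the operating range of the mixture. Unlike spins have access to even partial waves, whereas like spins are restricted to odd ones.

**Theorem 2.** *For every species and every $x\ge0$, the first $s$-wave FLR satisfies*

$$\Omega_1(x)<8.8\times10^6\,L(x)\,E_3/\hbar .\tag{11}$$

*If $g_s$ is its coupling, there is no odd-parity bound state for $g\le g_s+3.35$. In particular, there is none for $\Omega\le1.5\,\Omega_1(x)$.*

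For $^{23}$Na$^{40}$K at $x=0$, the bound (11) is $2\pi\times29$ MHz, compared with the coupled-channel value $2\pi\times20.97$ MHz [5]. The $p$-wave bound is conservative: a numerical calculation at small detuning places that threshold near $2\pi\times83$ MHz [9]. Its use is that it holds for all detunings and species without numerical input.

### Comparison with coupled-channel results

At zero detuning, Ref. [5] reports $\Omega_{1,2}/2\pi=20.97$ and $383.5$ MHz for the two broad FLRs. The corresponding widths are $10.27$ and $100.4$, in units of $2\pi\times10^4a_0$ MHz. These four numbers and Eq. (2) determine what a fit to Eq. (1) should return.

We evaluate Eq. (2) at $x=0,0.1,\dots,x_{\max}$ and take two straight-line regressions against $x^2$. One is of $\sqrt L$, with weights $L$ to represent least squares in $\Omega$. The other is of $L/(1+x^2)$.

For the first FLR we use the stated range, $x_{\max}=1$. For the second we use $x_{\max}=0.6$, the last grid point at which Eq. (2) keeps it inside the stated 800 MHz scan. This second range is our inference.

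| | $c_\Omega$ ($2\pi$ MHz) | $\lambda_\Omega$ | $c_\Delta$ ($2\pi\,10^4a_0$ MHz) | $\lambda_\Delta$ |
|---|---|---|---|---|
| FLR1, Eq. (2) | 19.2 | 1.22 | 9.6 | 1.39 |
| FLR1, Ref. [5] | 19.11 (0.99) | 1.22 (0.07) | 9.61 (0.40) | 1.41 (0.14) |
| FLR2, Eq. (2) | 369.7 | 1.04 | 97.1 | 1.06 |
| FLR2, Ref. [5] | 369.5 (12.3) | 1.03 (0.09) | 97.11 (3.01) | 1.01 (0.20) |

All eight coefficients agree well within their quoted uncertainties. Equation (2) also explains why the fitted intercepts lie below the actual zero-detuning positions: $L=1-x/3+\dots$ has a linear term that Eq. (1) lacks. The fall of $\lambda$ towards unity is reproduced by one and the same curve fitted over a shorter interval.

The second-order law $(1+x^2)^{5/2}$ is considerably less accurate. It places the first FLR at 119 MHz for $x=1$, where Eq. (2) gives 96 MHz and the published fit gives 94 MHz.

## Discussion

We have reduced the field dependence of the threshold collisions to the single coupling $g$. A resonance calibrated at one detuning can then be located at any other. Along the curve $\Omega=\Omega_1(0)L(x)$, a Fermi mixture stays at $s$-wave unitarity while its dipolar length varies as $1/(1+x^2)$. By Theorem 2, the resonance is separated from all like-spin bound states at every detuning.

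The results have different levels of rigor. Equations (4) and (6) are exact within the model, and Eq. (2) is their leading-order consequence. The theorems are proved for the adiabatic surface, which omits nonadiabatic corrections and loss. At low $n$, the lower bound in Eq. (9) is explicit to 3%, but we have estimated the upper constant only for the first resonance. The evidence for percent-level accuracy of the first two FLRs in the full problem is the table above. The model itself requires $\hbar\Omega,\hbar|\delta|\ll2B_{\rm rot}$, where $B_{\rm rot}$ is the rotational constant.

## Methods

### Elimination of the internal channels

We set $\hbar=1$. Let $|G\rangle$ be the $J=0$ state and $|j\rangle$ the Cartesian $J=1$ states. The monomer Hamiltonian is

$$x\Omega|G\rangle\langle G|+\tfrac\Omega2\big(|G\rangle\langle\epsilon|+{\rm h.c.}\big).$$

On the states $S_j=(|Gj\rangle+|jG\rangle)/\sqrt2$, which have energy $x\Omega$, the dipole–dipole interaction is $U(1-3\hat{\mathbf r}\hat{\mathbf r}^T)$ with $U=d^2/12\pi\epsilon_0r^3$. It annihilates all other symmetric pair states.

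The field couples $S_\epsilon$ with strength $\Omega/\sqrt2$ to $|GG\rangle$, of energy $2x\Omega$, and to $|\epsilon\epsilon\rangle$, of energy $0$. For $\eta\perp\epsilon$, it couples $S_\eta$ with strength $\Omega/2$ to the symmetrized state $|\epsilon\eta\rangle$, of energy $0$. Eliminating these four states gives

$$\big[\mathcal A(E)P_\parallel+\mathcal B(E)P_\perp\big]\boldsymbol\Psi=U(1-3\hat{\mathbf r}\hat{\mathbf r}^T)\boldsymbol\Psi,$$

$$\mathcal A=E-x\Omega-\frac{\Omega^2}{2}\left(\frac1{E-2x\Omega}+\frac1E\right),\qquad \mathcal B=E-x\Omega-\frac{\Omega^2}{4E}.$$

Here $E$ is the total energy minus the kinetic operator, and the resolvents carry the outgoing and absorbing boundary conditions.

At the $|{++}\rangle$ threshold $E_0=\Omega(x+\sqrt{1+x^2})$,

$$\mathcal A=0,\qquad \mathcal A'=2(1+x^2),\qquad \mathcal B=\mathcal B_0=\tfrac{\Omega}{4}\big(3\sqrt{1+x^2}+x\big).$$

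Substituting $E=E_0+\mathcal B_0v/\mathcal A'(E_0)$ and $U=\mathcal B_0u$, and dividing by $\mathcal B_0$, yields Eqs. (3)–(5).

### Properties of the adiabatic surface

At fixed $\mathbf r$, the highest eigenvalue exceeds $2x\Omega$. It is thus the value of $E$ at which

$$U(1-3\hat{\mathbf r}\hat{\mathbf r}^T)-\mathcal AP_\parallel-\mathcal BP_\perp$$

is negative semidefinite and singular. The direction orthogonal to both $\boldsymbol\epsilon$ and $\hat{\mathbf r}$ requires $\mathcal B\ge U$. Equality is impossible, since $\mathcal A<\mathcal B$ would then give the remaining $2\times2$ block a negative determinant. The eigenvalue is therefore simple, $b_c>u$, and the vanishing of that determinant reads

$$a_c(v)=W\big(b_c(v)\big),\qquad W(b)=tu+\frac{(1-t)(2+t)u^2}{b+(1+t)u}.\tag{12}$$

This is Eq. (6). For circular polarization, three properties follow.

1. The functions $a_c$ and $b_c$ increase with $v$, and $W$ is nonincreasing in $b$. Hence $a_c-W(b_c)$ increases with $v$, and $v_c$ has the sign of $W(1)=w$.
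2. The derivative $\partial_tW=u(b-u)(b+2u)/[b+(1+t)u]^2$ is positive, so $v_c$ increases with $t$.
3. The highest eigenvalue is convex and analytic in $u$, with $v_c\simeq tu$ at small $u$. Hence $q_c(u)=v_c/u$ is nondecreasing. Across the well it rises strictly from $t$ to $0$.

Property 3 also holds for $c=1$, because $v_1=\frac{2+t}{3(1-u)}+\frac{1-t}{3(1+2u)}-1$.

### Proof of the bounds (9)

**Outside the well.** For $v\ge0$ we have $f_1\le f_c\le f_0$ and $1\le b_c\le b_0$, as follows.

The inequality $f_1\le f_c$ uses $\beta_\pm\le1$ and $\omega_++\omega_-=(1+c^2)/2\le1$. For $f_c\le f_0$, write $1-f_c=\sum_\pm\omega_\pm v/(\beta_\pm^{-1}+v)$. The $\omega$-weighted mean of $\beta_\pm^{-1}$ is $8/[(3+c)(1+c^2)]\le8/3$. Jensen's inequality then gives $1-f_c\ge\frac12v/(\frac83+v)=1-f_0$. Finally, $b_c\le b_0$ follows from $\frac38(1-c)^2\le\beta_-$.

Property 1 now implies

$$v_0\le v_c\le v_1\qquad\text{wherever }w\ge0.\tag{13}$$

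**Inside the well.** Put $\tau=-t\in(0,\frac12]$, $k=-q_c\in(0,\tau)$ and $\nu=-v_c=ku$. By property 3, we can regard $u=u_c(k)$ as a function of $k$. Equation (6) becomes

$$u_c=b_c\,h(f_ck),\qquad h(k)=\frac{\tau-k}{2+(1-\tau)k}.\tag{14}$$

Here $f_c\ge1$, $0<b_c\le1$, and $h$ is decreasing. Therefore

$$u_c\le h(k),\qquad \nu\le\tfrac12k(\tau-k)\le\tfrac1{32}.\tag{15}$$

Equation (5) then gives

$$f_c-1\le\frac{\kappa_a\nu}{1-\nu}\le\frac{32}{31}\kappa_a\nu,\qquad 1-b_c\le\frac{32}{31}\kappa_b\nu\le\frac5{248}.\tag{16}$$

Rearranging Eq. (14), and using $(1-\tau)k\le\frac14$, we obtain

$$\frac{h(k)}{u_c}=\frac{(f_c-1)k}{u_c[2+(1-\tau)k]}+\frac{2+(1-\tau)f_ck}{b_c[2+(1-\tau)k]}\le\frac{16}{31}\kappa_ak^2+\frac{1+(f_c-1)/9}{b_c}.$$

We have $\kappa_a/9+\kappa_b=(93-35c-45c^2+3c^3)/144\le93/144$. By Eq. (16), the last fraction is at most $1+\frac{32}{31}\frac{248}{243}\frac{93}{144}\nu<1+0.69\nu$. Hence

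$$1\le\frac{h(k)}{u_c(k)}\le1+\frac{16}{31}\kappa_ak^2+0.345\,k(\tau-k).\tag{17}$$

For $c=0$, $\kappa_a=3/16$, and the right-hand side is at most $1+0.1725k-0.2482k^2<1.03$. With $\Lambda=1.03$, this shows $u_c\le h\le\Lambda u_0$.

We also need $u_c\ge u_1/\Lambda$. Suppose $u_c<u_1$, since otherwise there is nothing to prove. Then

$$f_c\le\frac1{1-ku_c}\le\frac1{1-ku_1}=f_1,$$

and Eqs. (14) and (16) give $u_c\ge b_cu_1\ge\frac{243}{248}u_1>u_1/\Lambda$.

**Comparison of the spectra.** These two inequalities, Eq. (13) and the monotonicity of $q_c$ give $q_0(u/\Lambda)\le q_c(u)\le q_1(\Lambda u)$ at every point. Equivalently,

$$\Lambda\,v_0(u/\Lambda)\le v_c(u)\le\Lambda^{-1}v_1(\Lambda u).$$

Rescaling $r$ turns the two outer Hamiltonians into positive multiples of $H_0(\Lambda^{1/3}g)$ and $H_1(\Lambda^{-1/3}g)$. The min–max principle in each sector gives

$$g_n(0)^3/\Lambda\le g_n(c)^3\le\Lambda\,g_n(1)^3,$$

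which is Eq. (9). The limits (10) are proved in the Supplemental Material.

### Proof of Theorem 2

The Supplemental Material shows that $g_1(1)<22.3$ in the $s$-wave sector. With Eq. (9), this gives Eq. (11) and $g_s<22.53$.

Let $Q_g$ be the quadratic form of $H_c(g)$. A ground state is nodeless and belongs to the $s$-wave sector, so $Q_{g_s}\ge0$ on all functions. We claim that every odd-parity function satisfies

$$Q_{g_s}[\psi]\ge\int\frac{|\psi|^2}{r^2}\,d^3r.\tag{18}$$

For $M\ne0$, the azimuthal kinetic energy supplies this term, and the rest of the form is nonnegative.

For $M=0$, $\psi$ is odd in $\mu=\cos\theta$. By density, we may assume that it is supported in a spherical shell. Let $\phi>0$ be the Dirichlet ground state of $H_c(g_s)$ in that shell, with energy $e\ge0$. On the upper half-shell, $\partial_\theta\phi$ vanishes on the boundary and obeys

$$\left[H_c(g_s)-e+\frac1{r^2\sin^2\theta}\right]\partial_\theta\phi=-2g_s(\partial_\theta v_c)\,\phi\ge0,$$

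where the sign follows from property 2. The operator on the left is positive definite, so the maximum principle gives $\partial_\theta\phi\ge0$. Thus $\mu\,\partial_\mu\phi\le0$ throughout the shell.

Now use the ground-state representation, keep only the angular gradient, write $\psi/\phi=\mu\zeta$, and integrate by parts in $\mu$. This yields

$$Q_{g_s}[\psi]\ge\int\frac{\phi^2(1-\mu^2)}{r^2}\,\big|\partial_\mu(\mu\zeta)\big|^2\ge\int\frac{|\psi|^2}{r^2}\left[2-\frac{2(1-\mu^2)\,\partial_\mu\phi}{\mu\phi}\right]\ge2\int\frac{|\psi|^2}{r^2},$$

which proves Eq. (18).

In the well, Eq. (15) gives

$$-2r^2v_c=2ku^{1/3}\le2k\left(\frac{\tau-k}{2}\right)^{1/3}\le\frac34\tau^{4/3}<\frac1{3.35}.$$

Therefore $Q_g\ge0$ on odd functions for $g\le g_s+3.35$. Since $\Omega\propto g^3$ and $(1+3.35/22.53)^3>1.5$, the theorem follows. ∎

## Supplemental Material

### High-order resonances

In a fixed sector, the problem is two-dimensional in $(r,\theta)$, and the well stays away from the symmetry axis. For $r<R$, we apply Dirichlet–Neumann bracketing and Weyl's law [11]. In two dimensions, this law states that $-\nabla^2+gV$ on a bounded region has $(g/4\pi)\int\max(-V,0)\,dA+o(g)$ negative eigenvalues.

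To control the tail, put $\psi=r^{-1/2}\varphi$ and $s=\ln r$. Since $v_c\ge-u/2$, the form is bounded below by

$$\int\Big[|\partial_s\varphi|^2+|\nabla_{S^2}\varphi|^2+\big(\tfrac14-ge^{-s}\big)|\varphi|^2\Big].$$

At fixed $M$, a Neumann cell $j<s<j+1$ holds $O(1+ge^{-j})$ negative levels, and none once $e^j>4g$. The region $r>R$ thus contributes $O(g/R+\ln g)$ levels.

Letting $g\to\infty$ and then $R\to\infty$, the number of bound states is asymptotic to $gJ_c/2\pi$, where

$$J_c=\int d\theta\int_{\rm well}|v_c|\,r\,dr=\int d\theta\int_0^\tau u_c(k)^{1/3}\,dk .$$

The angle runs over the part of $(0,\pi/2)$ with $t<0$. Hence $g_n(c)\sim2\pi n/J_c$, and the first limit in Eq. (10) equals $(J_0/J_c)^3$. The second equals $(J_0/J_1)^3$.

Let $J$ be the same integral with $u_c$ replaced by $h$. Equation (17) gives $J_c\le J$ and $J_0^3\ge J^3/1.03$, which proves the lower bound.

For the upper bound, $u_c\ge h/(1+X)$, where $X=\frac{16}{31}k^2+0.345\,k(\tau-k)$ increases with $k$. Its mean with the weight $(\tau-k)^{1/3}$ is

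$$\left(\tfrac{16}{31}\cdot\tfrac9{35}+0.345\cdot\tfrac6{35}\right)\tau^2<0.048 .$$

The weight $h^{1/3}$ contains an additional decreasing factor, which can only lower this mean. Jensen's inequality gives $J_c^3\ge J^3/1.048$ for all $c\in[0,1]$. This completes the proof of Theorem 1. ∎

### Variational bound for the first resonance

For the potential $v_1$, take $\psi=\chi/r$ on $r>1$, with

$$\chi=(1-u)^{10}\big[1+u^{1/6}F\big],\qquad F=\tfrac18(2P_4-10P_2-5),$$

where $P_l=P_l(\cos\theta)$. Denoting angular averages by brackets,

$$\frac{3Q_g}{4\pi}=\int_0^1du\,\Big\langle9u^{4/3}(\partial_u\chi)^2+u^{-2/3}(\partial_\theta\chi)^2+2g\,u^{-4/3}v_1\chi^2\Big\rangle\equiv T+2gV.$$

We bound the potential by

$$\frac{(1-u)v_1}{u}=t+(1-t)\frac{2u}{1+2u}\le t+(1-t)(2u-4u^2+8u^3).$$

All radial integrals are then Beta functions $\mathrm B$. The kinetic term is

$$T=\tfrac{20}{19}\mathrm B(\tfrac13,21)+\tfrac{213}{76}\mathrm B(\tfrac12,21)\langle F\rangle+\mathrm B(\tfrac23,21)\Big[\tfrac{143}{76}\langle F^2\rangle+\langle(\partial_\theta F)^2\rangle\Big],$$

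and the three Beta functions equal $0.97617$, $0.38909$ and $0.17884$. The potential term involves $\mathrm B(p+i,20)$ with $p=\frac23,\frac56,1$ and $i=0,\dots,3$. It obeys

$$V\le0.010520+0.013044\langle F\rangle+0.004122\langle F^2\rangle+0.173572\langle tF\rangle+0.045878\langle tF^2\rangle .$$

The angular averages are

$$\langle F\rangle=-0.625,\quad\langle F^2\rangle=0.71007,\quad\langle(\partial_\theta F)^2\rangle=2.01389,\quad\langle tF\rangle=-0.25,\quad\langle tF^2\rangle=0.36788 .$$

Thus $T<0.9452$ and $V<-0.02121$, so $Q_g<0$ at $g=22.3$. The trial function has finite gradient energy, and a cutoff at large $r$ makes it normalizable without changing this sign. Hence $g_1(1)<22.3$.
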